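\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\tS}{\widetilde S}
\newcommand{\tc}{\tau_{\rm cov}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Limit laws for cover times of elephant random walks}
\author{Claude}
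\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit law of the cover time of the discrete torus by an elephant random walk, for every dimension $d\ge2$ and every memory parameter $p<1$. For $d\ge3$ the fluctuations are Gumbel and do not depend on $p$. For $d=2$ and $p\le5/8$, the distribution function of the cover time is uniformly close to that for simple random walk. For $d=2$ and $p>5/8$, covering is faster by the factor $8(1-p)/3$, and the limit is a Gumbel law with an explicit random shift. We also prove the law of large numbers for the planar range for all $p<1$, and identify the constant in the mean cover time of the critical one-dimensional walk. This answers the three questions posed by Qin.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and $p\in[0,1)$. The elephant random walk (ERW) on $\ZZ^d$, due to Sch\"utz and Trimper \cite{ST} for $d=1$ and studied by Bercu and Laulin \cite{BL} in general, is the sum $\tS_n=X_1+\dots+X_n$ of the following steps. The step $X_1$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$. To produce $X_{n+1}$, draw one of $X_1,\dots,X_n$ at random, keep it with probability $p$, and otherwise replace it by a uniform choice among the remaining directions. Let $S$ be the projection of $\tS$ to $\ZZ_L^d$, and let $\tc$ be the first time at which $S$ has visited every site. Put
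\[
N:=L^d,\qquad \alpha:=\frac{2dp-1}{2d-1},\qquad \beta:=\min\{1,2(1-\alpha)\}.
\]
In the plane, $\beta=\min\{1,8(1-p)/3\}$, and the critical value $\alpha=1/2$ corresponds to $p=5/8$. We write $\PP^{(0)}$ for the law of simple random walk (SRW), which is the case $\alpha=0$.

The cover time of SRW is asymptotic to $t_L^\star:=\frac4\pi L^2\log^2L$ when $d=2$ \cite{DPRZ}, and to $t_L^\star:=g_d(0)N\log N$ when $d\ge3$, where $g_d$ is the Green function on $\ZZ^d$. Qin \cite[Theorem 1.3]{Qin} proved that $\tc$ has order $t_L^\star$ for every $p<1$. He obtained $\tc/t_L^\star\to1$ for $\alpha<1/2$, and for $\alpha=1/2$ when $d\ge3$. He asked whether a limit exists in the other cases, and whether it is again $1$ \cite[Question 2]{Qin}. The limit always exists, but in the plane it can be smaller.

\begin{theorem}\label{thmfirst}
For every $d\ge2$ and $p\in[0,1)$,
\[
\lim_{L\to\infty}\frac{\tc}{t_L^\star}=\begin{cases}\beta,&d=2,\\1,&d\ge3,\end{cases}\qquad\text{in }L^1.
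\]
\end{theorem}

We deduce this from a description of the fluctuations, which involves two further objects when $d=2$ and $\alpha>1/2$. The first is the almost sure limit $Y:=\lim\tS_n/n^\alpha$ \cite{BL}. It has a bounded density on $\RR^2$ \cite[Theorem 1.5]{GLR}. The second is the vacant set $\cV\ni0$ of the two-dimensional random interlacements of Comets, Popov and Vachkovskaia \cite{CPV} at level $1/\beta$. Its law is determined by
\begin{equation}\label{eqRI}
\PP(A\subset\cV)=\exp\Bigl(-\frac\pi\beta\capa(A)\Bigr),\qquad 0\in A\subset\ZZ^2\text{ finite},
\end{equation}
where $\capa$ is the planar capacity. Since $1/\beta>1$, the set $\cV$ is almost surely finite \cite[Theorem 2.5]{CPV}. Hence $\theta:=\EE(1/|\cV|)$ is positive.

\begin{theorem}\label{thmlaw}
Let $\zeta$ be a standard Gumbel variable, and let $L\to\infty$.
\begin{enumerate}[(i)]
\item If $d\ge3$, then for every $p\in[0,1)$,
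\[
\frac{\tc}{g_d(0)N}-\log N\Longrightarrow\zeta.
\]
\item If $d=2$ and $p\le5/8$, then
\[
\sup_{n\ge0}\bigl|\PP(\tc\le n)-\PP^{(0)}(\tc\le n)\bigr|\longrightarrow0.
\]
\item If $d=2$ and $p>5/8$, then, jointly with $Y$ and with $\zeta$ independent of $Y$,
\[
\frac{\pi\tc}{\beta N\log N}-\log N-2\log\log N\Longrightarrow
\zeta+\log\frac{\beta\theta}{\pi e}+\frac1\beta\log\frac8{\alpha^2|Y|^2}.
\]
\end{enumerate}
\end{theorem}

For SRW, part (i) is a theorem of Belius \cite{Bel}. Zhou \cite{Zhou} recently proved that planar SRW satisfies
\begin{equation}\label{eqZhou}
\frac{\pi\tc}{N\log N}-\log N+\log\log L\Longrightarrow\zeta+\log(\kappa Z).
\end{equation}
Here $\kappa>0$ is a constant and $Z$, independent of $\zeta$, is the total mass of a critical Gaussian multiplicative chaos on the unit torus. See \cite{DRZ} for the Brownian analogue. By (ii), the limit \eqref{eqZhou} holds for all $p\le5/8$. None of our proofs uses \eqref{eqZhou}.

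The factor $\beta$ comes from the drift. When $\alpha>1/2$, the drift at time $n$ has size $n^{-\beta/2}$. It carries the walk away from its current position after about $n^\beta$ steps. In the plane this multiplies the expected number of returns by $\beta$. The same effect governs the range $\cR_n:=\{\tS_0,\dots,\tS_n\}$.

\begin{theorem}\label{thmrange}
For $d=2$ and every $p\in[0,1)$,
\[
\lim_{n\to\infty}\frac{\log n}n|\cR_n|=\frac\pi\beta\qquad\text{in }L^1.
\]
\end{theorem}

The case $p<5/8$ is \cite[Theorem 1.4]{Qin}, and the remaining cases answer \cite[Question 3]{Qin}.

In dimension one, \cite[Theorem 1.1]{Qin} gives the asymptotics of $\EE\tc$ except at $p=3/4$, where it gives only the order. Mohamed \cite{Moh} has since found the critical constant for the exit time from an interval. Her restart method adapts to the cover time and settles \cite[Question 1]{Qin}. Write $\Osc_t(f):=\sup_{[0,t]}f-\inf_{[0,t]}f$.

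\begin{theorem}\label{thmone}
Let $d=1$ and $p=3/4$. Let $B$ be a two-sided Brownian motion, and put $W^x_s:=\sqrt s\,(x+B_{\log s})$ and $W_0^x:=0$. Then
\[
\lim_{L\to\infty}\frac{\sqrt{\log L}}{L^2}\,\EE\tc=\frac1{2\sqrt\pi}\int_\RR\EE\bigl[\Osc_1(W^x)^{-2}\bigr]\,dx\in(0,\infty).
\]
\end{theorem}

For parts (i) and (iii) of Theorem~\ref{thmlaw}, we build approximate martingales from a truncated Green function of the ERW. They give the probability that finitely many sites are missed. In the plane the missed sites form clusters distributed as $\cV$, as was shown in \cite{CPV} for the neighborhood of a late point of SRW. We control these clusters by a fractional moment bound, which is a relative of Matthews' method \cite{Mat}. Part (ii) uses Lindeberg's replacement method. Likelihood comparisons between the ERW and walks with independent steps appear earlier in \cite{CL,Qin}.

Section~\ref{secprelim} contains the estimates shared by the proofs. Section~\ref{secone} treats dimension one, Sections~\ref{secgumbel} and \ref{secplanar} treat cover times for $d\ge2$, and Section~\ref{secrange} treats the range.

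\section{Notation and preliminary estimates}\label{secprelim}

Put $\ell:=\log L$ and $\FF_n:=\sigma(X_1,\dots,X_n)$. The constants $c,C>0$ may depend on $d$, $p$ and other fixed parameters, but never on $L$. We write $\dist$ for the Euclidean distance on the torus.

Let $\Delta_n(e)$ be the number of steps equal to $e$ up to time $n$, minus $n/(2d)$. The bias of the next step and its mean are
\[
w_n(e):=\PP(X_{n+1}=e\mid\FF_n)-\frac1{2d}=\frac{\alpha\Delta_n(e)}n,\qquad
v_n:=\sum_ew_n(e)\,e=\frac{\alpha\tS_n}n.
\]
In all cases considered below $\alpha\ge-1/3$. Put $\gamma_n:=\prod_{j<n}(1+\alpha/j)$, which is a constant multiple of $n^\alpha(1+O(1/n))$. Then $\Delta_n/\gamma_n$ is a martingale with increments $O(1/\gamma_n)$. By Azuma's inequality, for $m\le n$ and $\lambda\ge1$,
\begin{equation}\label{eqazuma}
\PP\Bigl(\max_{m\le j\le n}\Bigl\|\frac{\Delta_j}{\gamma_j}-\frac{\Delta_m}{\gamma_m}\Bigr\|>C\Bigl(\lambda\sum_{j=m}^n\gamma_j^{-2}\Bigr)^{1/2}\Bigm|\FF_m\Bigr)\le Ce^{-\lambda}.
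\end{equation}
In particular,
\begin{equation}\label{eqsize}
\PP\Bigl(\max_{n\le j\le2n}\|w_j\|>C\sqrt{\lambda\log(2n)}\;n^{-\beta/2}\Bigr)\le Ce^{-\lambda}.
\end{equation}
We also have $\|w_{n+1}-w_n\|\le C/n$. Given $\FF_n$, the next $k$ steps can therefore be coupled with those of SRW, with failure probability at most $Ck(\|w_n\|+k/n)$. For $d=2$ and large $k$, this gives
\begin{equation}\label{eqreturns}
\sum_{j=0}^k\PP(\tS_{n+j}=\tS_n\mid\FF_n)\ge c\log k\qquad\text{whenever }k^2(\|w_n\|+k/n)\le1.
\end{equation}

Over longer intervals we freeze the bias. Given $\FF_m$, let $Q_m$ be the law under which the steps $X_{j+1}$, $j\ge m$, are independent with biases
\[
\bar w_j:=r_jw_m,\qquad r_j:=\frac{m\gamma_j}{j\gamma_m}.
\]
The sequence $r_j$ is decreasing, and $r_j=1-O((j-m)/m)$.

\begin{lemma}\label{lemfreeze}
Let $d\ge2$. There is $c_0>0$ with the following property. If $\lambda\ge1$, $k\lambda\le c_0m$ and $\|w_m\|\le c_0$, then every function $f$ of $X_{m+1},\dots,X_{m+k}$ satisfies
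\[
\bigl|\EE(f\mid\FF_m)-Q_m(f)\bigr|\le C\frac{k\lambda}mQ_m(|f|)+Ce^{-\lambda}\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
Regard $w_j$ as a function of the path. Under both laws, $\Delta_j$ has mean $(\gamma_j/\gamma_m)\Delta_m$. Apply \eqref{eqazuma} under $\PP$ and Azuma's inequality under $Q_m$. Under both laws, outside an event of probability $Ce^{-\lambda}$,
\[
\max_{m\le j<m+k}\|w_j-\bar w_j\|\le\varepsilon:=C\sqrt{k\lambda}/m.
\]
Until this bound first fails, the increments of the log-likelihood ratio are $O(\varepsilon)$, and their conditional means are $O(\varepsilon^2)$ under both laws. By Azuma's inequality again, the log-likelihood ratio is $O(\varepsilon\sqrt{k\lambda}+k\varepsilon^2)=O(k\lambda/m)$ outside a set of probability $Ce^{-\lambda}$ under both laws.
\end{proof}

Let $\Xi:=\{0,(\pi,\dots,\pi)\}+2\pi\ZZ^d$. By a \emph{parity class} we mean the set of even sites or the set of odd sites if $L$ is even, and the whole torus if $L$ is odd.

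\begin{lemma}\label{lemindep}
Suppose $\|w_m\|\le c_0$, and let $\varphi_j$ be the characteristic function of $X_{m+j+1}$ under $Q_m$. Then $|\varphi_j(\xi)|\le\exp(-c\dist(\xi,\Xi)^2)$, and the following hold.
\begin{enumerate}[(i)]
\item $Q_m(S_{m+k}=y)\le C(k^{-d/2}+N^{-1})$.
\item For $k\ge L^2$, the law of $S_{m+k}$ is uniform on a parity class up to a factor $1+O(e^{-ck/L^2})$.
\item If $d=2$, $n_k:=\sum_{j<k}r_{m+j}$, and $x\in\ZZ^2$ has the parity of $k$, then
\[
Q_m(\tS_{m+k}-\tS_m=x)=\frac2{\pi k}e^{-|x-n_kv_m|^2/k}+O\bigl(k^{-3/2}+\|w_m\|/k\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each direction has probability at least $1/(4d)$ when $c_0$ is small. Therefore
\[
1-|\varphi_j(\xi)|^2\ge c\sum_{e,e'}\bigl(1-\cos(\xi\cdot(e-e'))\bigr),
\]
which gives the first assertion. Parts (i) and (ii) follow by Fourier inversion on the torus. For (iii), invert on $\ZZ^2$, using $\varphi_j(\xi+(\pi,\pi))=-\varphi_j(\xi)$ and
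\[
\log\varphi_j(\xi)=\mathrm i\,r_{m+j}\,\xi\cdot v_m-|\xi|^2/4+O(\|w_m\||\xi|^2+|\xi|^3).\qedhere
\]
\end{proof}

We use two results from \cite{Qin}. For $d\ge2$ and $p<1$, the family $(\tc/t_L^\star)_{L\ge2}$ is uniformly integrable \cite[Proposition 4.4]{Qin}. Under the same assumptions, \cite[Lemma 5.2]{Qin} states that
\begin{equation}\label{eqheat}
\sup_{x\in\ZZ^d}\PP(\tS_{m+k}=x\mid\FF_m)\le Ck^{-d/2},\qquad m\ge0,\ k\ge1.
\end{equation}

\section{Cover times in dimension one}\label{secone}

We follow the scheme of \cite{Moh}: restart the walk at time $\varepsilon L^2$, and then control the earlier part of the path. At $p=3/4$, the local limit theorem of Murahara and Tokumitsu (see \cite[Theorem 2.5]{Moh}) states that, uniformly over $y$ with the parity of $m$,
\begin{equation}\label{eqLLT}
\PP(\tS_m=y)=\frac2{\sqrt{2\pi m\log m}}\bigl(e^{-y^2/(2m\log m)}+o(1)\bigr).
\end{equation}

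\begin{proof}[Proof of Theorem~\ref{thmone}]
Let $\nu$ be the image of $(2\sqrt\pi)^{-1}dx\otimes\PP$ under $(x,B)\mapsto W^x$. Lebesgue measure is invariant for Brownian motion, so $\nu(\Osc_t<1)=\nu(\Osc_1<t^{-1/2})$. The integral of this quantity over $t>0$ is the constant in the theorem, and it is positive. By \cite[Corollary 3.6]{Qin}, an almost everywhere limit of $t\mapsto\sqrt\ell\,\PP(\tc>\lfloor L^2t\rfloor)$ is integrable, and its integral equals $\lim\sqrt\ell\,\EE\tc/L^2$. It thus suffices to prove
\begin{equation}\label{eqprofile}
\sqrt\ell\,\PP(\tc>n)\longrightarrow\nu(\Osc_t<1),\qquad n:=\lfloor L^2t\rfloor,
\end{equation}
whenever $\nu(\Osc_t=1)=0$. This excludes only countably many $t$.

Fix $\varepsilon\in(0,t)$ and put $m:=\lfloor\varepsilon L^2\rfloor$ and $f_L(s):=\tS_{\lfloor L^2s\rfloor}/L$. The martingale $M_k:=\tS_k/\gamma_k$ has conditional variances $(1-v_k^2)/\gamma_{k+1}^2$. By the martingale functional central limit theorem, given $\tS_m/\sqrt m\to x$, the process $f_L$ converges on $[\varepsilon,t]$ to $\sqrt s\,(x+B_{\log s}-B_{\log\varepsilon})$. Together with \eqref{eqLLT}, this shows that $\sqrt\ell$ times the law of $f_L|_{[\varepsilon,t]}$ converges weakly to the corresponding marginal of $\nu$, when both are restricted to $\{|f(\varepsilon)|\le2\}$.

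Let $D_\varepsilon(f)$ be the diameter of $\{0\}\cup f([\varepsilon,t])$. The event $\tc>n$ is the event $\Osc_t(f_L)<1-1/L$, and it implies $D_\varepsilon(f_L)\le1$. The upper limit in \eqref{eqprofile} is therefore at most $\nu(D_\varepsilon\le1)$. This is finite and decreases to $\nu(\Osc_t\le1)$ as $\varepsilon\downarrow0$.

For the lower bound, fix $\eta>0$ and let $\sigma$ be the first time at which $|\tS|>\eta L$. For large $L$, the conditions $D_\varepsilon(f_L)<1-3\eta$ and $\sigma>m$ imply $\tc>n$. The first condition also forces $|\tS_n|\le L$. The lower limit is thus at least $\nu(\Osc_t<1-3\eta)$, provided that
\begin{equation}\label{eqearly}
\lim_{\varepsilon\downarrow0}\limsup_{L\to\infty}\sqrt\ell\,\PP(\sigma\le m,\ |\tS_n|\le L)=0.
\end{equation}
Split according to $\sigma\in(k/2,k]$, where $k=2^{-i}m\ge\eta L$, and put $y:=L^2/k\ge2^i/\varepsilon$. By \eqref{eqLLT}, $\PP(\sigma>k/2)\le C\sqrt{y/\ell}$. On the event considered, $|M_\sigma|\ge c\eta\sqrt y$ and $|M_n|\le C/\sqrt t$. For small $\varepsilon$, Azuma's inequality bounds the probability of the latter, given $\FF_\sigma$, by $2\exp(-c\eta^2y/\log(2ty))$. Summing over $i$ proves \eqref{eqearly}. Finally, let $\eta\downarrow0$.
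\end{proof}

\section{Gumbel limits in higher dimensions}\label{secgumbel}

In this section either $d\ge3$, or $d=2$ and $\alpha>1/2$. A quantity is \emph{negligible} if it is $O(L^{-K})$ for every $K$. Fix $\delta>0$, sufficiently small in terms of $\alpha$ and $d$, and set
\[
m_0:=\lfloor L^{d-\delta}\rfloor,\qquad
(h,R):=\begin{cases}(\lfloor L^{2-2\delta}\rfloor,\ L^{\beta+3\delta}),&d=2,\\(\lfloor L^{2+\delta}\rfloor,\ \ell^2),&d\ge3.\end{cases}
\]
Let $\cG\in\FF_{m_0}$ be the event that $\|w_{m_0}\|\le\ell m_0^{-\beta/2}$ and, if $d=2$, that $Y':=\tS_{m_0}/m_0^\alpha$ satisfies
\[
|Y'|\ge1/\ell,\qquad|z\cdot Y'|\ge L^{-5\delta}\quad\text{for all }z\in\ZZ^2\text{ with }0<|z|\le L^{2\delta}.
\]
Then $\PP(\cG)\to1$. Indeed, the first condition follows from \eqref{eqsize}. For the others, \eqref{eqazuma} gives $|Y'-Y|\le L^{1/2-\alpha}$ with high probability. Since $Y$ has a bounded density, a union bound over the $O(L^{4\delta})$ vectors $z$ applies.

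For the rest of the section, all probabilities are conditional on $\FF_{m_0}$, and all estimates are uniform on $\cG$. By \eqref{eqazuma} with $\lambda=\ell^2$, outside an event of negligible probability we have, for all $m_0\le t\le N\ell^3$,
\begin{equation}\label{eqgood}
\|w_t\|\le L^{-\beta+\delta},\qquad\text{and}\qquad|\tS_t/t^\alpha-Y'|\le L^{1/2-\alpha}\quad\text{if }d=2.
\end{equation}
The variables below are bounded by powers of $L$, so this event only produces negligible errors. Define the deterministic quantities
\[
G_t:=\frac1\pi\log\frac{8t^\beta}{\alpha^2|Y'|^2}\quad(d=2),\qquad G_t:=g_d(0)\quad(d\ge3).
\]
When $d=2$, $G_t$ is of order $\ell$ for all the times considered.

\subsection{A truncated Green function}

For $y\in\ZZ_L^d$, let
\[
\Gamma_t(y):=\sum_{k=0}^{2h}\min\{1,2-k/h\}\,\PP(S_{t+k}=y\mid\FF_t).
\]
The tower property gives the exact identity
\begin{equation}\label{eqdrift}
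\EE(\Gamma_{t+1}(y)\mid\FF_t)=\Gamma_t(y)-\1_{\{S_t=y\}}+\frac1h\sum_{k=h+1}^{2h}\PP(S_{t+k}=y\mid\FF_t).
\end{equation}
Let $a$ be the potential kernel of planar SRW. Sites $x$ of the torus are identified with representatives of minimal norm.

\begin{lemma}\label{lemgreen}
At every time $t$ at which \eqref{eqgood} holds, we have the following.
\begin{enumerate}[(i)]
\item The last term in \eqref{eqdrift} equals $(1+O(L^{-c}))/N$.
\item $\Gamma_t(S_t+x)\le C\ell^{-2}$ if $|x|>R$.
\item If $d\ge3$, then $\Gamma_t(S_t+x)=g_d(x)+O(L^{-c})$ for all $x$.
\item If $d=2$, then $\Gamma_t(S_t+x)=\bigl(G_t-\frac2\pi\log(|x|\vee1)\bigr)_++O(1)$ for all $x$. For each fixed $x$, $\Gamma_t(S_t+x)=G_t-a(x)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemfreeze} with $k=2h$ and $\lambda=\ell^2$, we may compute under $Q_t$. The cost is a factor $1+O(L^{-c})$ and a negligible additive error.

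Suppose $d\ge3$. Part (i) follows from Lemma~\ref{lemindep}(ii). For (iii), couple with SRW during the first $k_1:=L^{\beta/4}$ steps, with total error $O(k_1^2\|w_t\|)$. The later terms contribute $O(k_1^{-1/2}+h/N)$ by Lemma~\ref{lemindep}(i). Part (ii) follows from $g_d(x)\le C/|x|$.

From now on $d=2$, and we write $v=v_t$. By \eqref{eqgood} and the definition of $\cG$,
\[
|v|\ge L^{-\beta}\ell^{-3},\qquad G_t=\frac1\pi\log\frac8{|v|^2}+o(1),\qquad|z\cdot v|\ge L^{-\beta-6\delta}\quad(0<|z|\le L^{2\delta}).
\]

\emph{Proof of (i).} Put $\Phi_k:=\prod_{j<k}\varphi_j$. We must show that the sum of $|h^{-1}\sum_{h<k\le2h}\Phi_k(\xi)|$ over the non-zero frequencies $\xi\in(2\pi/L)\ZZ_L^2$ is $O(L^{-c})$. Frequencies at distance more than $L^{-1+2\delta}$ from $\Xi$ are negligible, and $O(L^{4\delta})$ frequencies remain. Since $\Phi_k=(\Phi_k-\Phi_{k+1})/(1-\varphi_k)$, summation by parts gives
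\[
\Bigl|\sum_{h<k\le2h}\Phi_k\Bigr|\le\frac2\mu+\frac1{\mu^2}\sum_{k\le2h}|\varphi_{k+1}-\varphi_k|,\qquad\mu:=\min_{k\le2h}|1-\varphi_k|.
\]
Because $r_j$ is monotone, the last sum is at most $C\|w_t\||\xi|$. Near $(\pi,\pi)$ we have $\mu\ge1$. Near $0$,
\[
\mu\ge\min_k|\operatorname{Im}\varphi_k|\ge\tfrac12|\xi\cdot v|-C|v||\xi|^3\ge L^{-1-\beta-6\delta}.
\]
Each frequency thus contributes $O(L^{1+\beta+15\delta}/h)$. The total is $O(L^{\beta-1+21\delta})$, which proves (i).

\emph{Proof of (ii).} Put $k_*:=\lfloor L^{2\beta+\delta}\rfloor$, and let $k_*\le K\le2h$. For $k\in[K,2K]$, the probability $Q_t(S_{t+k}-S_t=x)$ is at most $C/K$. It is negligible unless $n_kv$ lies within $\ell\sqrt K$ of $x+L\ZZ^2$. Looking at the larger coordinate of $v$, we see that this happens for at most $C(1+|v|K/L)\ell\sqrt K/|v|$ values of $k$. These times therefore contribute at most
\[
C\ell\Bigl(\frac1{|v|\sqrt K}+\frac{\sqrt K}L\Bigr)=O(L^{-\delta/3}).
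\]
Summing over dyadic $K$, the times $k>k_*$ contribute $O(L^{-c})$ for every $x$. During the first $k_*$ steps the walk moves less than $R$, except with negligible probability. This proves (ii).

\emph{Proof of (iv).} We may now assume $|x|\le R$, work on $\ZZ^2$, and sum over $k\le k_*$. In Lemma~\ref{lemindep}(iii), replacing $n_k$ by $k$ changes the sum by $O(k_*^{3/2}|v|/t)=o(1)$. Hence
\[
\Gamma_t(S_t+x)=O(1)+\sum_k\frac2{\pi k}e^{-|x-kv|^2/k},
\]
where the sum is over all $k\ge1$ with the parity of $x$. If $|x||v|\le1$, write the exponential as $e^{2x\cdot v}e^{-|x|^2/k-k|v|^2}$. The sum is then $-\frac2\pi\log((|x|\vee1)|v|)+O(1)$. If $|x||v|>1$, split the sum at $k=|x|/(2|v|)$ and $k=2|x|/|v|$. Each of the three parts is $O(1)$. This proves the first assertion.

For fixed $x$, compare the $k$-th term with $e^{-k|v|^2}\PP^{(0)}(\tS_k=x)$. For each $k$ the difference tends to zero. By Lemma~\ref{lemindep}(iii), applied to both walks, the differences with $k>K$ sum to $O(K^{-1/2})+o(1)$. It remains to use the classical expansion
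\[
\sum_{k\ge0}e^{-sk}\,\PP^{(0)}(\tS_k=x)=\frac1\pi\log\frac8s-a(x)+o(1),\qquad s\downarrow0.
\]
It follows from the definition of $a$ and the fact that, for $x=0$, the sum is $2/\pi$ times the complete elliptic integral of the first kind with modulus $e^{-s}$.
\end{proof}

Applying part (i) at the times $t-h-1$ and $t-1$ gives, up to errors of negligible mean,
\begin{equation}\label{eqdelay}
\EE(\Gamma_t(y)\mid\FF_{t-h-1})\le Ch/N\le L^{-c}.
\end{equation}

\subsection{Probabilities of missing a few sites}

Fix $u\in\RR$. Let $T$ be the integer part of $g_d(0)N(\log N+u)$ if $d\ge3$, and of
\[
\frac\beta\pi N\log N\Bigl(\log N+2\log\log N+u+\log\frac\beta{\pi e}+\frac1\beta\log\frac8{\alpha^2|Y'|^2}\Bigr)
\]
if $d=2$. Let $m\in\{m_0,m_0+h+1\}$ and $\sigma:=m+h+1$. Denote by $\cU$ the set of sites not visited during $[\sigma,T]$. The choice of $T$ ensures that
\begin{equation}\label{eqsums}
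\sum_{t=\sigma}^T\frac1{NG_t}=\log N+u+o(1),\qquad\text{and}\qquad\sum_{t=\sigma}^T\frac1{NG_t^2}\to\frac\pi\beta\quad\text{if }d=2.
\end{equation}
For $d=2$ this follows from $\int^T dt/(\log t+b)=(1+O(\ell^{-2}))\,T/(\log T+b-1)$, valid for $b=O(\log\ell)$.

The next lemma converts an approximate supermartingale inequality into exponential decay. All its inequalities are understood up to negligible errors.

\begin{lemma}\label{lemode}
Let $(z_t)_{m\le t\le T+1}$ be nonnegative, nonincreasing, and constant on $[m,\sigma]$. Suppose that $|\mu_t-z_t|\le L^{-c}z_{t-h-1}$ for $t\ge\sigma$. Let $0\le\lambda_t\le C/(NG_t)$, and let $\varepsilon_t\ge0$ satisfy $\sum\varepsilon_t\le L^{-c}$. Put $\Lambda_t:=\sum_{\sigma\le r<t}\lambda_r$.
\begin{enumerate}[(a)]
\item If $\mu_{t+1}\le\mu_t-\lambda_tz_{t+1}+\varepsilon_tz_{t-h-1}$ for $\sigma\le t\le T$, then $z_t\le(1+o(1))z_me^{-\Lambda_t}$.
\item If $\mu_{t+1}\ge\mu_t-\lambda_tz_{t+1}-\varepsilon_tz_{t-h-1}$ for $\sigma\le t\le T$, and $z_t\le Cz_me^{-\Lambda_t}$ for all $t$, then $z_t\ge(1-o(1))z_me^{-\Lambda_t}$.
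\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Pi_t:=\prod_{\sigma\le r<t}(1+\lambda_r)=(1+o(1))e^{\Lambda_t}$, which is at most a power of $L$. Let $y:=\max_t\Pi_tz_t$. Since $h/N\to0$, we have $\Pi_tz_{t-h-1}\le2y$. In case (a),
\[
\Pi_{t+1}\mu_{t+1}\le\Pi_t\mu_t+2y(\varepsilon_t+L^{-c}\lambda_t).
\]
Summation gives $\Pi_tz_t\le z_m+O(\ell L^{-c})y$ for all $t$, and hence $y\le(1+o(1))z_m$. In case (b) the same computation gives $\Pi_tz_t\ge z_m-O(\ell L^{-c})y$, while $y\le Cz_m$ by assumption.
\end{proof}

For a finite $A\subset\ZZ^2$, let $\hm_A$ be its harmonic measure from infinity. Recall from \cite[Section 2.1]{CPV} that $\capa$ is translation invariant, and that
\begin{equation}\label{eqcap}
\sum_{y\in A}\hm_A(y)\,a(y-z)=\capa(A)\qquad\text{for all }z\in A.
\end{equation}
When $d\ge3$ we only use $A=\{0\}$, with the conventions $\hm_A(0)=1$ and $\capa(A)=0$.

\begin{proposition}\label{propmiss}
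Fix $k\ge1$, and let $x_1,\dots,x_k$ be sites at mutual distances greater than $R$.
\begin{enumerate}[(i)]
\item For $H\in\FF_m$, we have $\PP(H,\ x_1,\dots,x_k\in\cU)\le CN^{-k}\PP(H)$ up to a negligible error.
\end{enumerate}
If the mutual distances exceed $10R$, then the following also hold.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item For fixed finite sets $A_i\ni0$,
\[
\PP\Bigl(\bigcup_i(x_i+A_i)\subset\cU\Bigr)=(1+o(1))\Bigl(\frac{e^{-u}}N\Bigr)^k\prod_{i=1}^ke^{-\pi\capa(A_i)/\beta}.
\]
\item The probability that $\cU$ contains $x_1,\dots,x_k$ and a site $y$ with $K<\dist(y,x_1)\le R$ is at most $CK^{-c}N^{-k}$ if $d=2$ and $K\ge1$. It is $o(N^{-k})$ if $d\ge3$ and $K=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be a set with a bounded number of sites. Take deterministic weights $b_t(y)\in[0,C/G_t]$, $y\in A$, with $|b_{t+1}(y)-b_t(y)|\le C/t$. Put
\[
\psi_t:=1-\sum_{y\in A}b_t(y)\Gamma_t(y),\qquad\lambda_t:=\frac1N\sum_{y\in A}b_t(y).
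\]
By \eqref{eqdrift} and Lemma~\ref{lemgreen}(i), on $\{S_t\notin A\}$,
\begin{equation}\label{eqpsi}
\EE(\psi_{t+1}\mid\FF_t)=\psi_t-\lambda_t+O\Bigl(L^{-c}\lambda_t+\frac1t\sum_{y\in A}\EE(\Gamma_{t+1}(y)\mid\FF_t)\Bigr).
\end{equation}
Let $Z_t$ be the indicator that $H$ occurs and that $A$ is not visited during $[\sigma,t)$. Put $M_t:=Z_t\psi_t$. Then
\[
\EE(M_{t+1}\mid\FF_t)=M_t-(Z_t-Z_{t+1})\psi_t-\lambda_tZ_{t+1}+Z_{t+1}\cdot\text{(the error in \eqref{eqpsi})}.
\]
Set $z_t:=\EE Z_t$ and $\mu_t:=\EE M_t$. Since $Z_t\le Z_{t-h-1}$, the bound \eqref{eqdelay} gives $|\mu_t-z_t|\le L^{-c}z_{t-h-1}$. It also bounds the mean of the error by $\varepsilon_tz_{t-h-1}$, where $\varepsilon_t=CL^{-c}(\lambda_t+1/t)$. Thus the recursive inequality in Lemma~\ref{lemode}(a) holds if $\psi_t\ge0$ whenever $S_t\in A$. The one in (b) holds if $\psi_t\le0$ whenever $S_t\in A$.

\emph{Parts (i) and (ii).} Take $A=\bigcup_i(x_i+A_i)$, fix $\varepsilon>0$, and set
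\[
b_t^\pm(x_i+y):=\frac{\hm_{A_i}(y)}{G_t-\capa(A_i)\pm\varepsilon G_t/\ell},\qquad y\in A_i.
\]
If $S_t\in A$, then Lemma~\ref{lemgreen} and \eqref{eqcap} give $\psi_t^\pm=(\pm\varepsilon+o(1))/\ell$. By \eqref{eqsums},
\[
\sum_{t=\sigma}^T\lambda_t^\pm=k(\log N+u)+\frac\pi\beta\sum_i\capa(A_i)+O(\varepsilon)+o(1).
\]
Lemma~\ref{lemode}(a) with $b^+$ gives (i) and the upper bound in (ii). It also gives the a priori bound required in Lemma~\ref{lemode}(b) with $b^-$, because $\sum|\lambda_t^+-\lambda_t^-|=O(\varepsilon)$. Letting $\varepsilon\downarrow0$ proves (ii).

\emph{Part (iii) for $d\ge3$.} Fix $y$. Give the weight $1/(g_d(0)+g_d(y-x_1)+1/\ell)$ to each of $x_1$ and $y$, and the weight $1/(g_d(0)+1/\ell)$ to each other $x_i$. Then $\psi_t\ge0$ whenever $S_t$ is one of these sites. Since $\sup_{z\ne0}g_d(z)<g_d(0)$, they are all missed with probability $O(N^{-k-c})$. Now sum over the $O(R^d)$ choices of $y$.

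\emph{Part (iii) for $d=2$.} A union bound over $y$ is too large when $\beta\ge1/2$, so we use a fractional moment. Choose $s\in(0,1)$ with $(1+s)(\beta+5\delta)<1$. For $1\le r\le R$, let $U_t$ be the set of sites $y$ with $r<\dist(y,x_1)\le2r$ that are not visited during $[\sigma,t)$. Let $I_t$ be the indicator that no $x_i$ is visited during $[\sigma,t)$. Put $\rho_t:=\min\{\frac2\pi\log r,G_t\}$. For a large constant $C_1$, define
\[
b_t:=\frac1{(1+s)G_t-s\rho_t+C_1},\qquad
\psi_t^y:=1-b_t\bigl(\Gamma_t(x_1)+s\Gamma_t(y)\bigr)-\sum_{i\ge2}\frac{\Gamma_t(x_i)}{G_t+C_1},
\]
and
\[
Z_t:=I_t|U_t|^s,\qquad M_t:=I_t|U_t|^{s-1}\sum_{y\in U_t}\psi_t^y,
\]
with $M_t=0$ if $U_t$ is empty.

By Lemma~\ref{lemgreen}(ii) and (iv), $\psi_t^y\ge0$ whenever $S_t$ is one of the $x_i$. If $S_t=y_0\in U_t$, the same lemma gives
\[
\psi_t^{y_0}\ge b_t\bigl((1-s)\rho_t+C_1-C\bigr),\qquad\psi_t^y\le b_t(\rho_t+C_1+C)\quad(y\in U_t\setminus\{y_0\}),
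\]
where $C$ does not depend on $C_1$ for large $L$. Take $C_1\ge2C/s$. Then $\psi_t^{y_0}\ge0$ and $\psi_t^{y_0}\ge(1-s)\psi_t^y$. For $n\ge2$ we have $(n-1)\bigl((n-1)^{s-1}-n^{s-1}\bigr)\le(1-s)n^{s-1}$. Applying this with $n=|U_t|$, we obtain in all cases
\[
I_{t+1}|U_{t+1}|^{s-1}\sum_{y\in U_{t+1}}\psi_t^y\le M_t.
\]
Formula \eqref{eqpsi} applies to each $\psi^y$ with $y\in U_{t+1}$ when $I_{t+1}=1$. The rate $\lambda_t$ is the same for all $y$, and by convexity
\[
N\lambda_t=(1+s)b_t+\frac{k-1}{G_t+C_1}\ge\frac k{G_t}+\frac1{G_t^2}\Bigl(\frac{s\rho_t}{1+s}-C\Bigr).
\]
To control the error terms, note that $\Gamma_t\le C\ell$ implies
\[
|U_t|^{s-1}\sum_{y\in U_t}\Gamma_t(y)\le(C\ell)^{1-s}\Bigl(\sum_{y\in U_{t-h-1}}\Gamma_t(y)\Bigr)^s.
\]
By Jensen's inequality and \eqref{eqdelay}, the mean of the right-hand side given $\FF_{t-h-1}$ is at most $L^{-c}|U_{t-h-1}|^s$. Lemma~\ref{lemode}(a) therefore applies.

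For $t\ge N$ we have $G_t\sim\frac2\pi\beta\ell$, and so $\rho_t\ge\frac2\pi\frac\beta{\beta+4\delta}\log r$. The times $t<N$ contribute $o(1)$ to the second sum in \eqref{eqsums}. We conclude that
\[
\PP(I_{T+1}=1,\ U_{T+1}\ne\emptyset)\le\EE Z_{T+1}\le CN^{-k}\,r^{2s}\,r^{-2s/((1+s)(\beta+5\delta))}\le CN^{-k}r^{-c}.
\]
Summing over $r=K,2K,4K,\dots$ completes the proof.
\end{proof}

\subsection{The Poisson limit}

\begin{proof}[Proof of Theorem~\ref{thmlaw}(i) and (iii)]
Take $m=m_0$. Identify the torus with $\{0,\dots,L-1\}^d$ and order it lexicographically. Call $x\in\cU$ a \emph{leader} if no smaller site of $\cU$ lies within distance $R$ of $x$. The number $J$ of leaders vanishes exactly when $\cU$ is empty.

The $k$-th factorial moment of $J$ is a sum over $k$-tuples at mutual distances greater than $R$. There are $o(N^k)$ tuples that contain two sites within distance $10R$, or a site within distance $R$ of the boundary of the box. By Proposition~\ref{propmiss}(i), they contribute $o(1)$. For every other tuple, Proposition~\ref{propmiss}(iii) allows us to replace $R$ by $K$ in the definition of a leader. For $d\ge3$ we take $K=0$, and part (ii) gives $\EE(J)_k\to e^{-ku}$. We set $\theta=1$ in this case.

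For $d=2$, inclusion--exclusion, part (ii) and \eqref{eqRI} give
\[
\EE(J)_k=(\theta_Ke^{-u})^k+O(K^{-c})+o(1),
\]
where $\theta_K$ is the probability that $\cV$ has no site smaller than $0$ within distance $K$. As $K\to\infty$, $\theta_K$ decreases to $\PP(\min\cV=0)$. Since $\capa$ is translation invariant, inclusion--exclusion also gives $\PP(\cV=A)=\PP(\cV=A-x)$ for finite $A$ containing $0$ and $x$. Exactly one of the $|A|$ translates $A-x$, $x\in A$, has minimum $0$. Hence $\PP(\min\cV=0)=\EE(1/|\cV|)=\theta$.

In both cases $J$ converges to a Poisson variable with mean $\theta e^{-u}$, so that
\[
\PP(\cU=\emptyset)\longrightarrow\exp(-\theta e^{-u}).
\]
If $\cU=\emptyset$, then $\tc\le T$. If $\tc\le T$ but $\cU\ne\emptyset$, then some site $x$ visited before time $\sigma$ is not visited during $[\sigma+h+1,T]$. Apply Proposition~\ref{propmiss}(i) with $m=m_0+h+1$, $k=1$, and $H$ the event that $x$ is visited before time $m$. Summing over $x$ bounds the probability of this discrepancy by $Cm_0/N+o(1)=o(1)$.

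We have shown that $\PP(\tc\le T\mid\FF_{m_0})\to\exp(-\theta e^{-u})$ uniformly on $\cG$. Since $\cG$ has probability tending to one and $Y'\to Y$, both assertions follow.
\end{proof}

\section{The planar diffusive and critical regimes}\label{secplanar}

Let $d=2$ and $\alpha\le1/2$. We replace the steps of the ERW by SRW steps, one at a time. A bias in a single step matters only if the path just before it and the path just after it are both involved in completing the cover. Each of these requirements gains a factor $1/\ell$.

Fix a small numerical constant $\eta>0$. We write $x\lesssim y$ if $x\le C\ell^{C'\eta}y$ for a numerical constant $C'$ independent of $\eta$. In this section \emph{negligible} means $O(\ell^{-K})$ for every $K$. Set
\[
m_0:=\lceil N\ell^{1-\eta}\rceil,\qquad q:=\lceil N\ell^\eta\rceil,\qquad b:=\lceil N\ell^{-6}\rceil,\qquad\omega_t:=(\ell^{1+\eta}/t)^{1/2}.
\]
Theorem~\ref{thmrange}, which is proved independently in Section~\ref{secrange}, gives
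\begin{equation}\label{eqinitial}
\EE|\cR_{m_0}|/N\le C\ell^{-\eta}.
\end{equation}
Thus $\PP(\tc\le m_0)\to0$. Also $\PP(\tc>N\ell^{2+\eta})\to0$, because $\EE\tc\le Ct_L^\star$. The same holds for SRW. It therefore suffices to consider $m_0<n\le N\ell^{2+\eta}$.

\subsection{Hitting estimates}

Call a time $t\ge m_0/2$ \emph{good} if $\|w_t\|\le\omega_t$, and note that $\omega_t\lesssim1/L$. By \eqref{eqsize}, all times in $[m_0/2,2N\ell^{2+\eta}]$ are good outside an event of negligible probability.

\begin{lemma}\label{lemhit}
The following hold conditionally on $\FF_t$, at a good time $t$. They also hold for SRW at any time.
\begin{enumerate}[(i)]
\item $\PP(S_{t+j}=y\mid\FF_t)\lesssim1/j$ for $1\le j\le20q$.
\item For $j\le20q$, outside an event of negligible probability,
\[
\max_{i\le j}\|w_{t+i}-w_t\|\lesssim L/t\qquad\text{and}\qquad\max_{i\le j}|\tS_{t+i}-\tS_t|\le\ell^{2\eta}\sqrt j.
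\]
\item If $\dist(S_t,y)\ge L\ell^{-11}$, then $y$ is visited during $[t,t+10q]$ with probability $\lesssim1/\ell$.
\item If $b\le j\le2q$, then a given ball of radius $3L\ell^{-10}$ is visited during $[t+q,t+q+j]$ with probability $\lesssim j/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $j':=\min\{j,\lceil N\ell^{-2\eta}\rceil\}$ and condition at time $t+j-j'$. The bias at that time is at most $\omega_t+Cq/t=o(1)$. Apply Lemma~\ref{lemfreeze} with $\lambda=10\ell$, and then Lemma~\ref{lemindep}(i).

The first bound in (ii) follows from \eqref{eqazuma} with $\lambda=\ell^\eta$. It implies $\|w_{t+i}\|\le2\omega_t$, so the accumulated drift is at most $Cj\omega_t\le C\ell^{3\eta/2}\sqrt j$. Azuma's inequality gives the second bound.

For (iii), part (ii) shows that a visit before time $t+N\ell^{-23}$ has negligible probability. By (i), the expected number of visits during $[t+N\ell^{-23},t+20q]$ is $\lesssim1$. By \eqref{eqreturns} with $k=\lfloor L^{1/4}\rfloor$, the first visit is followed by at least $c\ell$ visits in expectation.

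For (iv), let $\rho$ be the radius. By (ii), after a visit the walk is likely to spend the next $\rho^2\ell^{-4\eta}$ steps in the concentric ball of radius $2\rho$. By (i), the expected time spent in that ball during $[t+q,t+q+2j]$ is $\lesssim j\rho^2/N$.
\end{proof}

Let $S^1$ be the ERW, and let $S^2$ be an independent stationary SRW on the torus, indexed by $\ZZ$. Let $U_t^i$ be the set of sites not visited by $S^i$ during $[0,t]$. For $t<0$ this is the whole torus.

\begin{lemma}\label{lempivot}
Let $2m_0/3\le t_1\le N\ell^{2+\eta}$, $t_2\in\ZZ$ and $j_1,j_2\in[b,2q]$. Put $B:=U^1_{t_1}\cap U^2_{t_2}$ and $B_i:=B\cap U^i_{t_i+j_i}$. Then the following hold.
\begin{enumerate}[(i)]
\item $\PP(B\ne\emptyset,\ B_2=\emptyset)\lesssim j_2/(N\ell)$.
\item $\EE\bigl|\1_{\{B_1\cap B_2=\emptyset\}}-\1_{\{B_1=\emptyset\}}-\1_{\{B_2=\emptyset\}}+\1_{\{B=\emptyset\}}\bigr|\lesssim j_1j_2/(N\ell)^2$.
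\item Let $\rho:=\ell^{3\eta}\sqrt b$. The probability that $B$ is nonempty and lies within distance $\rho$ of both $S^1_{t_1}$ and $S^2_{t_2}$ is $\lesssim(b/N)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the $\sigma$-field generated by the two walks up to the times $t_i-q$. Put $A:=U^1_{t_1-q}\cap U^2_{t_2-q}\supset B$. Take $D:=L\ell^{-10}$ for (i) and (ii), and $D:=2\rho$ for (iii). In each part, the event or the integrand requires $B_1\cap B_2$ to be empty or to have diameter at most $D$.

Suppose that $A$ cannot be covered by $100$ balls of radius $D$. Then it contains $100$ sites at mutual distances greater than $D$. At least $99$ of them must be visited during the intervals $[t_i-q,t_i+j_i]$, so one walk must visit $50$ of them. Apply Lemma~\ref{lemhit}(iii) at the successive visits. The probability is $\lesssim\ell^{-49}$, hence $O(\ell^{-20})$. This is smaller than each of the claimed bounds. We may thus assume that $A$ is covered by $100$ balls of radius $D$, with $\mathcal K$-measurable centers.

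In (iii), each $S^i_{t_i}$ must then lie within $3\rho$ of a center. Given $\mathcal K$, these two events are independent, and each has probability $\lesssim b/N$ by Lemma~\ref{lemhit}(i).

For the other parts, let $\varepsilon_i$ be the maximum over $y\in A$ of the probability that $S^i$ visits $y$ during $(t_i,t_i+j_i]$, given its past up to $t_i$. The probability that $S^i_{t_i}$ lies within $3D$ of a center is $\lesssim\ell^{-20}$. Otherwise, a visit to $y$ is preceded by an entrance into the ball of radius $3D$ around the corresponding center, at distance at least $D$ from $y$. Parts (iii) and (iv) of Lemma~\ref{lemhit} give
\[
\EE(\varepsilon_i\mid\mathcal K)\lesssim j_i/(N\ell).
\]
Moreover, $\varepsilon_1$ and $\varepsilon_2$ are independent given $\mathcal K$.

Now condition on both walks up to the times $t_i$, so that $B$ is known. If $B\ne\emptyset$, let $y$ be its first site in a fixed order. The event in (i) requires $S^2$ to visit $y$, which has probability at most $\varepsilon_2$. The integrand in (ii) is at most $1$, and it vanishes except in two cases.

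In the first case, $B\ne\emptyset$ and $B_1=B_2=\emptyset$. Both walks then visit $y$, which has probability at most $\varepsilon_1\varepsilon_2$. In the second case, $B_1$ and $B_2$ are nonempty and disjoint. One walk $S^i$ then visits $y$, and the other walk visits the first site of $B_i$. Revealing $S^i$ first shows that this has probability at most $2\varepsilon_1\varepsilon_2$. Taking expectations proves (i) and (ii).
\end{proof}

\subsection{Replacement of the steps}

Let $P$ be the transition matrix of SRW on the torus. Put $K_k(x):=\max_{e,e'}|P^k(e,x)-P^k(e',x)|$, where $e,e'$ are directions. Since $e$ and $e'$ have the same parity, the standard difference estimates (see \cite[Chapter 2]{LL}) and Fourier inversion give
\begin{equation}\label{eqgrad}
\|K_k\|_1\le Ck^{-1/2},\qquad\|K_k\|_\infty\le Ck^{-3/2},\qquad\|K_k\|_1\le CL^{-1}e^{-ck/N}\quad(k\ge N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmlaw}(ii)]
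Let $\PP_t$ be the law of the walk that follows the ERW up to time $t$ and SRW afterwards. Put $F:=\{\tc\le n\}$, so that $\PP_t(F)=\PP(F)$ for $t\ge n$. For $a<a'$, let $E(a,a')$ be the event that every site is visited at some time in $[0,a]\cup[a',n]$.

Fix $t\in[m_0,n)$. Let $I$ be the least integer with $2^Ib\ge q$, so that $I=O(\log\ell)$. Set
\[
a_i:=t-2^ib,\qquad a_i':=t+b+2^ib\quad(0\le i\le I),\qquad E:=E(a_0,a_0')\subset F.
\]

\emph{Step 1: removing a short piece of the path.} On $F\setminus E$, the set of sites not visited during $[0,a_0]\cup[a_0',n]$ is nonempty and lies on the path between times $a_0$ and $a_0'$. By Lemma~\ref{lemhit}(ii), this piece has diameter at most $\rho=\ell^{3\eta}\sqrt b$, except with negligible probability.

Under $\PP_t$, given $\FF_{a_0}$, the position $S_{a_0'}$ has point probabilities at most $C/b$. The joint law of the paths before $a_0$ and after $a_0'$ is therefore at most $CN/b$ times the law in which the second path is an independent stationary SRW. Reverse the second path in time, and apply Lemma~\ref{lempivot}(iii) with $t_1=a_0$ and $t_2=n-a_0'$. This yields
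\begin{equation}\label{eqshort}
\PP_t(F\setminus E)\lesssim b/N.
\end{equation}
The density of $\PP_{t+b}$ with respect to $\PP_t$ is $\prod_{t\le r<t+b}(1+4w_r(X_{r+1}))$. As in the proof of Lemma~\ref{lemfreeze}, outside an event that is negligible under both laws, its logarithm is $O(\omega_t\sqrt{b\ell^\eta}+b\omega_t^2)$. This is $\lesssim\ell^{-3}$. Hence
\begin{equation}\label{eqdirect}
|\PP_{t+b}(F\setminus E)-\PP_t(F\setminus E)|\lesssim\ell^{-3}b/N.
\end{equation}

\emph{Step 2: the effect of one step on $E$.} Let $U_a$ be the set of sites not visited by the ERW up to time $a$. Let $f_{a,a'}(z)$ be the probability, given $U_a$, that an independent SRW started at $z$ visits all of $U_a$ during $[0,n-a']$. For $t\le r<t+b$, put
\[
V_r(i,l):=\PP_{r+1}(E(a_i,a_l'))-\PP_r(E(a_i,a_l'))=\EE\sum_ew_r(e)\,P^{a_l'-r-1}f_{a_i,a_l'}(S_r+e).
\]
We claim that
\begin{equation}\label{eqonestep}
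|V_r(0,0)|\lesssim\frac{\omega_r}{L\ell^2}+\frac1{r\ell}.
\end{equation}
Since $\sum_ew_r(e)=0$, the integrand is at most $C\|w_r\|b^{-1/2}$ by \eqref{eqgrad}. Also $\EE\|w_r\|^2\lesssim1/N$ by \eqref{eqsize}. By Cauchy--Schwarz, an event of negligible probability contributes a negligible multiple of $1/N$. Such events may thus be ignored, and in particular we may assume that all the times used are good.

For $l<I$, put $\phi_{i,l}:=f_{a_i,a_l'}-P^{2^lb}f_{a_i,a_{l+1}'}\ge0$. Averaging over the starting point and reversing time, parts (i) and (ii) of Lemma~\ref{lempivot}, with $t_2=n-a'_{l+1}$, give
\begin{equation}\label{eqphi}
\EE\|\phi_{i,l}\|_1\lesssim\frac k\ell,\qquad\EE\|\phi_{i,l}-\phi_{i+1,l}\|_1\lesssim\frac{jk}{N\ell^2},\qquad j:=2^ib,\quad k:=2^lb.
\end{equation}
Telescoping in both indices,
\[
V_r(0,0)=V_r(I,0)+V_r(0,I)-V_r(I,I)+\sum_{i,l<I}\EE\sum_ew_r(e)\,P^{a_l'-r-1}(\phi_{i,l}-\phi_{i+1,l})(S_r+e).
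\]
The terms $V_r(0,I)$ and $V_r(I,I)$ are negligible multiples of $1/N$, by the last bound in \eqref{eqgrad}.

In the double sum, $\phi_{i,l}-\phi_{i+1,l}$ is $\FF_{a_i}$-measurable. We have $r-a_i\in[j,2j]$ and $a_l'-r-1\in[k,2k]$. By \eqref{eqgrad} and Lemma~\ref{lemhit}(i), for every $z$,
\[
\EE\bigl(K_{a_l'-r-1}(z-S_r)\mid\FF_{a_i}\bigr)\lesssim\frac{k^{-1/2}}{\max\{j,k\}}.
\]
By \eqref{eqphi}, each of the $I^2$ terms is therefore
\[
\lesssim\omega_r\,\frac{k^{-1/2}}{\max\{j,k\}}\,\frac{jk}{N\ell^2}\le\frac{\omega_r\sqrt k}{N\ell^2}\lesssim\frac{\omega_r}{L\ell^2}.
\]

It remains to bound $V_r(I,0)$. Write $a=a_I$ and $f:=P^{a_0'-r-1}f_{a,a_0'}$. Put $f^*(x):=\max_{e,e'}|f(x+e)-f(x+e')|$. These functions are $\FF_a$-measurable. Telescoping in $l$ and using \eqref{eqgrad} and \eqref{eqphi}, we find
\[
\frac1N\EE\|f^*\|_1\lesssim\sum_{l\le I}\frac{\sqrt{2^lb}}{N\ell}\lesssim\frac1{L\ell}.
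\]
By Lemma~\ref{lemhit}(i) and (ii), replacing $w_r$ by $w_a$ changes $V_r(I,0)$ by $\lesssim(L/r)/(L\ell)=1/(r\ell)$.

The function $x\mapsto\sum_ew_a(e)f(x+e)$ sums to zero over each parity class. Under $Q_a$, the position $S_r$ is uniform on such a class up to a negligible relative error, because $r-a\ge q$. Lemma~\ref{lemfreeze} with $\lambda=\ell^\eta$ thus bounds the remaining expectation by
\[
\lesssim\frac Nr\,\omega_a\,\frac1{L\ell}\lesssim\frac1{r\ell}.
\]
This proves \eqref{eqonestep}.

Now sum \eqref{eqdirect} and \eqref{eqonestep} over the blocks starting at $t=m_0,m_0+b,\dots$. Since $n\lesssim N\ell^2$ and $\sum_{r\le n+b}\omega_r\lesssim L\ell^{3/2}$, we obtain
\begin{equation}\label{eqbulk}
|\PP(F)-\PP_{m_0}(F)|\lesssim\ell^{-1/2}.
\end{equation}

\emph{Step 3: the initial segment.} Take $t=m_0$. By \eqref{eqphi} and Lemma~\ref{lemindep}(i) for SRW,
\[
\PP_{m_0}\bigl(E(a_0,a_l')\setminus E(a_0,a_{l+1}')\bigr)=\EE\,P^{a_l'-m_0}\phi_{0,l}(S_{m_0})\lesssim1/\ell.
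\]
Together with \eqref{eqshort}, this gives $\PP_{m_0}(F\setminus E(a_0,a_I'))\lesssim1/\ell$.

Let $U'$ be the set of sites not visited during $[a_I',n]$. By translation invariance, $\PP_{m_0}(U'=\emptyset)=\PP^{(0)}(\tc\le n-a_I')$. On $E(a_0,a_I')\cap\{U'\ne\emptyset\}$, the whole of $U'$ was visited before time $m_0$. Given $\FF_{m_0}$, the point probabilities of $S_{a_I'}$ are at most $C/N$. The same bound then holds for a uniformly chosen site of $U'$, by translation invariance. This event therefore has probability at most $C\ell^{-\eta}$, by \eqref{eqinitial}. Hence
\[
\PP_{m_0}(F)=\PP^{(0)}(\tc\le n-a_I')+o(1),
\]
uniformly in $n$. The same estimate holds for $\alpha=0$, in which case the left-hand side is $\PP^{(0)}(F)$. Combining the two estimates with \eqref{eqbulk} completes the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thmfirst}]
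For $d=2$ we have $t_L^\star=\pi^{-1}N\log^2N$. Convergence in probability follows from Theorem~\ref{thmlaw}, together with \cite{DPRZ} in case (ii). The uniform integrability recalled in Section~\ref{secprelim} gives convergence in $L^1$.
\end{proof}

\section{Ranges in the plane}\label{secrange}

Dvoretzky and Erd\H os \cite{DE} proved that planar SRW satisfies $(\log k)|\cR_k|/k\to\pi$ in probability and in mean, hence in $L^1$. They also showed that the probability of no return in $k$ steps is $O(1/\log k)$. We apply these facts to blocks on which the drift is not yet felt.

\begin{proof}[Proof of Theorem~\ref{thmrange}]
Fix a small $\varepsilon>0$. Constants below do not depend on $\varepsilon$. Put
\[
m:=\lfloor n/\log^2n\rfloor,\qquad k:=\lfloor n^{\beta-\varepsilon}\rfloor,\qquad k':=\lfloor n^{\beta-2\varepsilon}\rfloor.
\]
By \eqref{eqsize}, we have $\|w_t\|\le n^{-\beta/2}\log^3n$ throughout $[m,2n]$, outside an event of probability $O(n^{-10})$. By the chain rule, the law of any $k$ consecutive steps in this interval has relative entropy at most $C\sum_t\EE\|w_t\|^2\le n^{-\varepsilon+o(1)}$ with respect to SRW. By Pinsker's inequality, the total variation distance is at most $n^{-\varepsilon/2+o(1)}$.

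Cut $[m,n]$ into blocks of $k$ consecutive times, leaving fewer than $k$ times at the end. Let $\Sigma_n$ be the sum of the numbers of sites visited in the complete blocks. The total variation bound gives
\begin{equation}\label{eqblocks}
\frac{\log n}n\Sigma_n\longrightarrow\frac\pi{\beta-\varepsilon}\quad\text{in }L^1,\qquad\text{and}\qquad|\cR_n|\le\Sigma_n+m+k.
\end{equation}

Let $O_n$ be the event that $\tS_t\ne\tS_{t+j}$ whenever $m\le t<t+j\le n$ and $j>n^{\beta+\varepsilon}$. We claim that $\PP(O_n)\to1$. This is trivial if $\beta=1$. If $\beta<1$, then almost surely $v_t=\alpha t^{\alpha-1}(Y+o(1))$ with $Y\ne0$. The drift over $j$ steps thus has length at least $c|Y|jn^{-\beta/2}$. By Azuma's inequality, with high probability the martingale part is at most $\sqrt j\log n$ on all such intervals. The drift dominates when $j>n^{\beta+\varepsilon}$, which proves the claim.

The difference $\Sigma_n-|\cR_n|$ is at most the number of times $t$ such that $t$ is the last visit to $\tS_t$ in its block and $\tS_t$ is visited in a later block. Only $o(n/\log n)$ times lie within $2k'$ of the end of a block. For any other such $t$, there is no return to $\tS_t$ during $(t,t+k']$. This has probability at most $C/\log n$, by the total variation bound. On $O_n$ there must also be a return during $[t+2k',\,n\wedge(t+n^{\beta+\varepsilon})]$.

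Given $\FF_{t+k'}$, the expected number of visits to $\tS_t$ during $[t+2k',t+2n^{\beta+\varepsilon}]$ is at most $C\varepsilon\log n$ for large $n$, by \eqref{eqheat}. On the other hand, \eqref{eqreturns} shows that a return is followed by at least $c\log n$ expected visits within $n^{\beta/8}$ steps, provided the bias obeys the bound above. The conditional probability of such a return is therefore at most $C\varepsilon$. Summing over $t$,
\[
\limsup_{n\to\infty}\frac{\log n}n\,\EE\bigl[(\Sigma_n-|\cR_n|)_+;\,O_n\bigr]\le C\varepsilon.
\]
The contribution of $O_n^c$ vanishes by the $L^1$ convergence in \eqref{eqblocks}. Consequently,
\[
\limsup_{n\to\infty}\EE\Bigl|\frac{\log n}n|\cR_n|-\frac\pi\beta\Bigr|\le C\varepsilon,
\]
and the theorem follows on letting $\varepsilon\downarrow0$.
\end{proof}

\end{document}
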